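\documentclass[letterpaper,11pt]{amsart}
\usepackage{amssymb,mathtools}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Cc}{{\mathbb C}}
\newcommand{\Zz}{{\mathbb Z}}
\newcommand{\Pp}{{\mathbb P}}
\newcommand{\cx}{\mathcal{X}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\bn}{\mathbf{n}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\divi}{div}

\title[A short proof of the Fano property]{A short proof of the Fano property for the compactified $\SL_2(\Cc)$ free group character variety}
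\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cummings and Manon that the compactification $\fX_g$ of the character variety $\cx(F_g,\SL_2(\Cc))$ is Fano, with anti-canonical class three times its very ample boundary. Very ampleness is reduced to K\"onig's theorem on sums of permutation matrices. The canonical class is read off from the Jacobian of an inversion of $\Cc^3$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $F_g$ be a free group of rank $g \geq 2$. A representation $F_g \to \SL_2(\Cc)$ is a $g$-tuple of matrices, and the \emph{character variety} $\cx(F_g,\SL_2(\Cc))$ is the affine quotient of the space of such tuples by simultaneous conjugation. If each matrix is allowed to range over the closure of $\SL_2(\Cc)$ in $\Pp^4$, the quotient becomes a projective variety $\fX_g$. This compactification is due to Manon \cite{Manon-Outer}, and Biswas, Lawton, and Ramras \cite{BLR} give a related construction for groups of adjoint type. Our purpose is to give a direct proof of the main theorem of Cummings and Manon \cite[Theorem 1.1]{CM}.

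\begin{theorem}\label{thm-main}
The complement of $\cx(F_g,\SL_2(\Cc))$ in $\fX_g$ consists of $g$ distinct prime divisors $D_1,\dots,D_g$. Their sum is a very ample Cartier divisor, and
\[
-K_{\fX_g} \sim 3(D_1+\dots+D_g).
\]
Consequently $\fX_g$ is a Gorenstein Fano variety.
\end{theorem}

The hypothesis $g \geq 2$ is implicit in \cite{CM}. It is necessary, as $\fX_1=\Pp^1$ has anti-canonical class $2D_1$.

Cummings and Manon degenerate $\fX_g$ to a toric variety, prove that its polytope is normal and has a reflexive third dilate, and carry the conclusions back through the family. This uses the spin diagram bases of \cite{Manon-Outer}, the toric flat families of \cite{Kaveh-Manon}, and a normality theorem from \cite{Manon-Trees}. We work on $\fX_g$ itself and need none of these results. The first of our two steps is the following statement about certain explicit products of traces $s_\sigma$, given in Definition \ref{def-traces}.

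\begin{theorem}\label{thm-generation}
The homogeneous coordinate ring of $\fX_g$ is generated by the degree one elements $s_\sigma$, where $\sigma$ runs over the permutations of the subsets of $\{1,\dots,g\}$.
\end{theorem}

We prove this in Section \ref{sec-traces} by restricting to singular matrices, where the $s_\sigma$ give rise to monomials. The second step, in Section \ref{sec-canonical}, uses an open subset of $\fX_g$ isomorphic to $\mathfrak{sl}_2^{\,g}/\!/\SL_2(\Cc)$. Each divisor missing from this chart is moved into it by an inversion $v \mapsto v/\det v$ of one copy of $\mathfrak{sl}_2$. The Jacobian of the inversion is $-(\det v)^{-3}$, and this exponent is the $3$ in Theorem \ref{thm-main}.

Apart from the basic properties of GIT quotients, the two steps rely only on the first fundamental theorem for $\GL_2$ and on K\"onig's theorem. In particular, we never determine the unstable locus or any stabilizer. The Hochster--Roberts theorem appears at the very end, and only to supply the Cohen--Macaulay condition in the word ``Gorenstein.'' We do not recover the degenerations or the polytope results of \cite{CM}, which are of independent interest.

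Several of the ideas have earlier sources. The description of the boundary is already in \cite[Proposition 8.2]{Manon-Outer}, and a factorial open subset is used to control divisor classes in \cite[Proposition 2.1]{CM}. Section \ref{sec-traces} is modeled on the proof by Howard, Millson, Snowden, and Vakil \cite[Section 2]{HMSV} of Kempe's theorem on invariants of points on a line, in which a regular bipartite graph is split into perfect matchings. Indexing products of traces by permutations is standard in the invariant theory of matrices \cite{Procesi}. Our chart comes from the classical Cayley transform; see \cite{LPR}. For general results on canonical modules of invariant rings, which the chart lets us avoid, see Knop \cite{Knop}.

Other compactifications of character varieties have been studied in connection with the log Calabi--Yau conjecture, by Whang \cite{Whang} and more recently by Arg\"uz and Bousseau \cite{AB} and by Su \cite{Su}. The only earlier proof of Theorem \ref{thm-main} that we know is the one in \cite{CM}.

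\begin{example}\label{ex-genus2}
For $g=2$ there are five elements $s_\sigma$. With $t_i$ the homogenizing variable for the matrix $A_i$, they are
\begin{gather*}
z_0=t_1t_2, \qquad z_1=t_2\tr A_1, \qquad z_2=t_1\tr A_2,\\
z_3=\tr A_1\tr A_2, \qquad z_4=\tr(A_1A_2).
\end{gather*}
By Theorem \ref{thm-generation} they embed $\fX_2$ in the irreducible quadric $z_0z_3=z_1z_2$ in $\Pp^4$. The matrices
\[
A_1=\begin{pmatrix} a&-1\\ 1&0\end{pmatrix},\qquad
A_2=\begin{pmatrix} 0&c\\ -c^{-1}&b\end{pmatrix}
\]
have $(\tr A_1,\tr A_2,\tr A_1A_2)=(a,b,c+c^{-1})$, so the image has dimension $3$ and is the whole quadric. By adjunction its canonical sheaf is $\co(2-5)=\co(-3)$.
\end{example}

\section{The compactification $\fX_g$}\label{sec-compactification}

We recall the definition of $\fX_g$ from \cite[Section 2]{CM}. Put $G=\SL_2(\Cc)$, and consider the smooth quadric
\[
X=\{[A:t] \mid \det A=t^2\}\subset \Pp^4,
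\]
where $A$ is a $2\times 2$ matrix. The group $G$ acts by conjugating $A$, and the open set $t\neq 0$ is a copy of $G$. With $\cl=\co_X(1)$, the variety $\fX_g$ is the GIT quotient of $X^g$ by $G$ with respect to $\cl^{\boxtimes g}$.

To write this in coordinates, let
\[
B=\Cc[A_1,t_1,\dots,A_g,t_g]/(\det A_i-t_i^2 \mid 1\leq i\leq g), \qquad R=B^G.
\]
We grade these rings by $\Zz^g$, giving $t_i$ and the four entries of $A_i$ the degree $e_i$, the $i$th standard basis vector. Write $\bn=(n,\dots,n)$. The sections of the $n$th power of $\cl^{\boxtimes g}$ form the space $B_\bn$, so
\[
\fX_g=\Proj S, \qquad S=\bigoplus_{n\geq 0}S_n, \qquad S_n=R_\bn.
\]
We call $S$ the homogeneous coordinate ring of $\fX_g$.

We use the following general properties of GIT quotients \cite[Chapters 0 and 1]{MFK}. The variety $\fX_g$ is irreducible, normal, and projective. The quotient map $\pi:(X^g)^{ss}\to\fX_g$ from the open set of semistable points is surjective, and it sends closed $G$-stable subsets to closed subsets. For $s\in S_1$, the open set $\{s\neq 0\}\subset \fX_g$ has preimage $\{s\neq 0\}\subset X^g$ and is the affine quotient of this preimage. Taking $s=t_1\cdots t_g$ gives
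\begin{equation}\label{eq-interior}
\cx(F_g,\SL_2(\Cc))=\{t_1\cdots t_g\neq 0\}\subset\fX_g.
\end{equation}

\section{The Trace Functions}\label{sec-traces}

In this section we define the elements $s_\sigma$ and prove Theorem \ref{thm-generation}.

\begin{definition}\label{def-traces}
Let $\sigma$ be a permutation of a possibly empty subset $I\subseteq\{1,\dots,g\}$. Set
\[
\tr_\sigma=\prod_{(i_1\,\dots\,i_k)}\tr(A_{i_1}\cdots A_{i_k})\in R,
\qquad
s_\sigma=\tr_\sigma\cdot\prod_{i\notin I}t_i\in S_1.
\]
The first product runs over the cycles of $\sigma$, including those of length one. Let $P_\sigma$ be the $g\times g$ matrix with a $1$ in position $(i,\sigma(i))$ for each $i\in I$ and zeros elsewhere.
\end{definition}

\subsection{Sums of permutation matrices}

K\"onig's theorem \cite{Konig} says that a square matrix of non-negative integers whose rows and columns all sum to $n$ is a sum of $n$ permutation matrices. We need a small variant.

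\begin{lemma}\label{lem-konig}
Let $m$ be a $g\times g$ matrix of non-negative integers. Suppose that for each $i$, the $i$th row and the $i$th column have the same sum $d_i\leq n$. Then $m=P_{\sigma_1}+\dots+P_{\sigma_n}$ for some permutations $\sigma_1,\dots,\sigma_n$ of subsets of $\{1,\dots,g\}$.
\end{lemma}

\begin{proof}
By K\"onig's theorem, $m+\diag(n-d_1,\dots,n-d_g)$ is the sum of the matrices of $n$ permutations of $\{1,\dots,g\}$. For each $i$, at least $n-d_i$ of these permutations fix $i$. Delete $i$ from the domains of exactly $n-d_i$ of those that do.
\end{proof}

\subsection{Generation in degree one}

Let $p_1,\dots,p_g$ be column vectors and $\phi_1,\dots,\phi_g$ row vectors, each with two indeterminate entries. Let $h\in\GL_2(\Cc)$ act by $p_i\mapsto hp_i$ and $\phi_i\mapsto\phi_ih^{-1}$. The first fundamental theorem \cite[Theorem 5.2.1]{GW} says that every invariant polynomial is a polynomial in the scalars $\phi_ip_j$. For a $g \times g$ matrix $m$ of non-negative integers, put
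\[
[m]=\prod_{i,j}(\phi_ip_j)^{m_{ij}}.
\]

Define a ring homomorphism $\rho:B\to\Cc[p_1,\phi_1,\dots,p_g,\phi_g]$ by
\[
t_i\mapsto 0,\qquad A_i\mapsto p_i\phi_i.
\]
The ring $B/(t_1,\dots,t_g)$ is the coordinate ring of the variety of $g$-tuples of singular $2\times 2$ matrices, and every such matrix is a column times a row. Hence $\ker\rho=(t_1,\dots,t_g)$. Moreover,
\[
\tr(p_{i_1}\phi_{i_1}\cdots p_{i_k}\phi_{i_k})=(\phi_{i_1}p_{i_2})(\phi_{i_2}p_{i_3})\cdots(\phi_{i_k}p_{i_1}),
\]
so $\rho(\tr_\sigma)=[P_\sigma]$.

\begin{proposition}\label{prop-generation}
Let $f\in R_d$, where $0\leq d_i\leq n$ for all $i$. Then $t^{\bn-d}f=t_1^{n-d_1}\cdots t_g^{n-d_g}f$ is a linear combination of products $s_{\sigma_1}\cdots s_{\sigma_n}$.
\end{proposition}

\begin{proof}
We fix $n$ and use induction on $d_1+\dots+d_g$. Scalar matrices act trivially by conjugation, so $f$ and $\rho(f)$ are invariant under $\GL_2(\Cc)$. Also, $\rho(f)$ is homogeneous of degree $d_i$ in $\phi_i$ and of degree $d_i$ in $p_i$. By the first fundamental theorem, $\rho(f)=\sum_m c_m[m]$, where $c_m\in\Cc$ and the $i$th row and $i$th column of each $m$ sum to $d_i$.

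For each such $m$, write $m=P_{\sigma_1}+\dots+P_{\sigma_n}$ as in Lemma \ref{lem-konig}, and set $T_m=\tr_{\sigma_1}\cdots\tr_{\sigma_n}$. Comparing row sums shows that $i$ lies in the domains of exactly $d_i$ of the $\sigma_k$. Therefore
\[
T_m\in R_d,\qquad \rho(T_m)=[m],\qquad t^{\bn-d}\,T_m=s_{\sigma_1}\cdots s_{\sigma_n}.
\]
Now $f-\sum_m c_mT_m$ lies in $\ker\rho$, so it equals $\sum_{i:\,d_i>0}t_if_i$ with $f_i\in B_{d-e_i}$. Applying the Reynolds operator $B\to R$, which is $R$-linear and preserves degrees, we may take $f_i\in R_{d-e_i}$. Then
\[
t^{\bn-d}f=\sum_m c_m\,t^{\bn-d}\,T_m+\sum_{i:\,d_i>0}t^{\bn-(d-e_i)}f_i.
\]
The first sum has the required form. The second is empty if $d=0$, and otherwise it has the required form by induction.
\end{proof}

The case $d=\bn$ is Theorem \ref{thm-generation}. It follows that $\co(1)$ is a very ample line bundle on $\fX_g=\Proj S$.

\section{The canonical class of $\fX_g$}\label{sec-canonical}

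In this section we compute the boundary and the canonical class on a single affine chart, and then deduce Theorem \ref{thm-main}.

\subsection{An affine chart}

Let $V=\mathfrak{sl}_2(\Cc)$ and $q(v)=\det v$, a nondegenerate quadratic form in three variables. Write $A=x\,\mathrm{Id}+v$ with $x\in\Cc$ and $v\in V$, so that $\det A=x^2+q(v)$. In terms of the $G$-invariant linear forms $u=t+x$ and $w=t-x$, we have
\[
X=\{[u:w:v] \mid uw=q(v)\}.
\]
The map $v\mapsto[1:q(v):v]$ is an equivariant isomorphism from $V$ onto $\{u\neq 0\}$. Using a subscript $i$ for the coordinates on the $i$th factor of $X^g$, we obtain an open set
\[
U=\{u_1\cdots u_g\neq 0\}=\Spec\Cc[V^g]^G\subset\fX_g.
\]
Let $q_i\in\Cc[U]$ be the function $q(v_i)$ on $V^g$. Then
\begin{equation}\label{eq-chart}
w_i/u_i=q_i,\qquad t_i/u_i=(1+q_i)/2.
\end{equation}

Exchanging $u_i$ and $w_i$ is a graded automorphism of $B$ which commutes with $G$, so it induces an involution $\tau_i$ of $\fX_g$. Since $[q:1:v]=[1:1/q:v/q]$, the corresponding birational map of $V^g$ is the inversion
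\[
v_i\mapsto v_i/q_i,\qquad v_j\mapsto v_j\quad(j\neq i).
\]

The next lemma is standard; see \cite[Section 3]{PV}.

\begin{lemma}\label{lem-ufd}
An invariant which is irreducible in $\Cc[V^g]$ is a prime element of $\Cc[U]$, and $\Cc[U]$ is a unique factorization domain.
\end{lemma}

\begin{proof}
For an invariant $f$ we have $f\,\Cc[V^g]\cap\Cc[U]=f\,\Cc[U]$, which proves the first claim. The group $G$ permutes the irreducible factors of a nonzero invariant, up to scalars. Since $G$ is connected and has no nontrivial characters, each factor is invariant. So every nonconstant invariant is a product of primes of $\Cc[U]$.
\end{proof}

\subsection{The boundary}

Let $\ell$ be one of the linear forms $t,u,w$. We write $Z(\ell_i)\subset\fX_g$ for the image under $\pi$ of the set of semistable points with $\ell_i=0$, and we put $D_i=Z(t_i)$.

\begin{lemma}\label{lem-divisors}
The sets $Z(\ell_1),\dots,Z(\ell_g)$ are distinct prime divisors, and their sum is the divisor of the section $\ell_1\cdots\ell_g$ of $\co(1)$.
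\end{lemma}

\begin{proof}
The automorphism $\tau_1\cdots\tau_g$ exchanges the cases $\ell=u$ and $\ell=w$, so we may assume that $\ell$ is $t$ or $w$. By \eqref{eq-chart}, the functions $\ell_i/u_i$ are pairwise non-proportional irreducible polynomials on $V^g$. By Lemma \ref{lem-ufd}, their zero sets $Z(\ell_i)\cap U$ are distinct prime divisors of $U$, and $\ell_i/u_i$ generates the ideal of the $i$th one.

The hyperplane section $\{\ell=0\}$ of $X$ is a quadric of rank $4$ or $3$, hence irreducible. So $Z(\ell_i)$ is closed and irreducible, and it is the closure of $Z(\ell_i)\cap U$. The zero set of $\ell_1\cdots\ell_g$ is the union of the $Z(\ell_i)$. All of them meet $U$, where the section has local equation $\prod_i \ell_i/u_i$, so each occurs with multiplicity one.
\end{proof}

\subsection{A volume form}

The canonical class of the normal variety $\fX_g$ is represented by the divisor of any nonzero rational differential form of top degree. By Lemma \ref{lem-ufd}, the restriction of such a divisor to $U$ is principal. Dividing by a rational function, we obtain a form $\Omega$ with no zero or pole along any prime divisor of $U$.

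\begin{proposition}\label{prop-inversion}
If $g\geq 3$, then $\tau_i^*\Omega=-q_i^{-3}\,\Omega$ for every $i$.
\end{proposition}

\begin{proof}
After renumbering, we may assume $i=g$. Let $\Delta$ be the determinant of the vectors $v_1,v_2,[v_1,v_2]$ in a fixed basis of $V$. This polynomial is invariant, because $G$ acts on $V$ with determinant one. It is nonzero, because the standard basis of $\mathfrak{sl}_2$ has this form. Where $\Delta\neq 0$ we can write uniquely
\[
v_g=y_1v_1+y_2v_2+y_3[v_1,v_2],
\]
and the coordinates $y_1,y_2,y_3$ are $G$-invariant. Thus $\Cc[V^g][\Delta^{-1}]$ is the polynomial ring in $y_1,y_2,y_3$ over $\Cc[V^{g-1}][\Delta^{-1}]$. Taking invariants shows that $U$ has an open subset
\[
W\times\Cc^3,\qquad W=\Spec\Cc[V^{g-1}]^G[\Delta^{-1}].
\]

Shrink $W$ to a smooth affine open subset with a nowhere vanishing form $\eta$ of top degree. Then
\[
\Omega=h\,\eta\wedge dy_1\wedge dy_2\wedge dy_3,
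\]
where $h$ has no zeros or poles on $W\times\Cc^3$. So $h$ is a unit of $\Cc[W][y_1,y_2,y_3]$, and therefore $h\in\Cc[W]$.

The inversion $\tau_g$ fixes $\Cc[W]$ and sends $y_j$ to $y_j/q_g$. Hence it multiplies $\Omega$ by its Jacobian in the variables $y_j$, which is
\[
\det\left(\frac{1}{q_g}\Bigl(\delta_{jk}-\frac{y_j}{q_g}\frac{\partial q_g}{\partial y_k}\Bigr)\right)_{1\leq j,k\leq 3}
=\frac{1}{q_g^{3}}\Bigl(1-\frac{1}{q_g}\sum_{j=1}^3 y_j\frac{\partial q_g}{\partial y_j}\Bigr)
=-\frac{1}{q_g^{3}}.
\]
The first equality is the formula $\det(\mathrm{Id}-N)=1-\tr N$ for a matrix $N$ of rank at most one. The second is Euler's identity, since $q_g$ is a quadratic form in $y_1,y_2,y_3$ with coefficients in $\Cc[W]$.
\end{proof}

\subsection{The Fano Property}

\begin{proof}[Proof of Theorem \ref{thm-main}]
By \eqref{eq-interior} and Lemma \ref{lem-divisors}, the boundary is the union of the distinct prime divisors $D_1,\dots,D_g$, and $\sum_i D_i$ is the divisor of a section of $\co(1)$. By Theorem \ref{thm-generation}, it is a very ample Cartier divisor.

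For $g=2$ the canonical class was computed in Example \ref{ex-genus2}, so let $g\geq 3$. The divisor of $\Omega$ is supported on $\fX_g\setminus U=\bigcup_i Z(u_i)$. The involution $\tau_i$ exchanges $Z(u_i)$ with $Z(w_i)$, which meets $U$ and has local equation $q_i$ there. Proposition \ref{prop-inversion} gives
\[
\ord_{Z(u_i)}\Omega=\ord_{Z(w_i)}\tau_i^*\Omega=\ord_{Z(w_i)}\bigl(q_i^{-3}\,\Omega\bigr)=-3.
\]
By Lemma \ref{lem-divisors}, both $\sum_i Z(u_i)$ and $\sum_i D_i$ are divisors of sections of $\co(1)$. Therefore
\[
-K_{\fX_g}\sim-\divi\Omega=3\sum_{i=1}^g Z(u_i)\sim 3\sum_{i=1}^g D_i.
\]

Thus $-K_{\fX_g}$ is Cartier and ample for all $g\geq 2$, and $\fX_g$ is Fano. Finally, the Hochster--Roberts theorem \cite{HR} says that the affine quotient of a smooth complex affine variety by a reductive group is Cohen--Macaulay. The open sets $\{s_\sigma\neq 0\}$ cover $\fX_g$ and are such quotients. So $\fX_g$ is Cohen--Macaulay with Cartier canonical divisor, that is, Gorenstein.
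\end{proof}

\end{document}
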